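\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}

\begin{document}
\title[Inviscid limit with no-slip walls]
{Long time inviscid limit of the hydrostatic Navier--Stokes equations with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the inviscid limit for the two-dimensional hydrostatic Navier--Stokes (primitive) equations in a channel with arbitrary smooth no-slip walls, on every time interval. Each solution starting within $O(\nu^{1/4})$ in $L^2$ of an irrotational inviscid flow stays within $O(\nu^{1/4})$ of it and dissipates $O(\sqrt\nu)$. These are the orders predicted by Prandtl, and they are sharp. We assume no analyticity, no monotonicity and no condition of Kato type. The result covers configurations whose Prandtl layer blows up in finite time. For arbitrary data of bounded energy, with or without stratification, we show that the skin friction tends to zero. The main tool is an inequality bounding the skin friction by the dissipation and the total variation of the wall pressure. It also holds for the ordinary planar Navier--Stokes equations, where it gives the inviscid limit whenever this variation is $o(1/\nu)$.
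\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the hydrostatic Navier--Stokes equations, also called the two-dimensional primitive equations,
\begin{equation}\label{PE}
\begin{cases}
\pa_tu+u\pa_xu+v\pa_yu+\pa_xp=\mu\pa_x^2u+\nu\pa_y^2u,\quad 0<t\le T,\ (x,y)\in\Omega_t,\\
\pa_yp=0,\qquad \pa_xu+\pa_yv=0,\\
u|_{y=b_\pm}=0,\qquad v|_{y=b_\pm}=\pa_tb_\pm,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
in the periodic channel
\[
\Omega_t=\{(x,y);\ x\in\T,\ b_-(t,x)<y<b_+(t,x)\}.
\]
The walls $b_\pm\in C^\infty([0,T]\times\T)$ are given, and may be at rest or in motion. The depth $h=b_+-b_-$ is positive, the area $\int_\T h\,dx$ is constant, and $u,v,p$ are periodic in $x$. This system is the limit of the Navier--Stokes equations in a layer of thickness $\varepsilon\to0$ with viscosities $(\mu,\varepsilon^2\nu)$, see \cite{AG,LT}. A flow over topography under a flat stress-free lid is a special case, by reflection. We study the limit $\mu,\nu\to0$, and the main case is $\mu=\nu$.

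On a flat wall $y=0$, the change of variables $y=\sqrt\nu\,Y$, $v=\sqrt\nu\,\tilde v$ leads formally to the Prandtl equation
\begin{equation}\label{Prandtl}
\pa_tu+u\pa_xu+\tilde v\,\pa_Yu+\pa_xP=\pa_Y^2u,\qquad \pa_xu+\pa_Y\tilde v=0,
\end{equation}
just as for the Navier--Stokes equations. Prandtl's theory makes three quantitative predictions. The viscous flow is at distance $\nu^{1/4}$ in $L^2$ from the inviscid one, the dissipated energy is of order $\sqrt\nu$, and so is the friction on the wall.

The usual way to justify such predictions is to solve \eqref{Prandtl} and then to prove that the resulting expansion is stable. For monotone data, \eqref{Prandtl} is locally well-posed \cite{OS,AWXY,MW}. Xu and Zhang \cite{XZ} proved long time well-posedness in Sobolev spaces near monotone shear flows, with the inviscid limit as their motivation. Under a favorable pressure, global weak solutions were obtained in \cite{XinZ}, and global classical solutions recently in \cite{JLY}. Without monotonicity, the equation is ill-posed \cite{GD} and its solutions can blow up \cite{EE,KVW}. Even a smooth layer can be unstable for the Navier--Stokes equations \cite{Gr,GGN}. Accordingly, apart from symmetric flows, the classical convergence theorems hold for a short time and need analytic or Gevrey regularity near the wall \cite{SC,Ma,GMM}; see the survey \cite{MM}.

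A second approach goes back to Kato \cite{Ka} and does not use \eqref{Prandtl}. It gives convergence under hypotheses on the viscous solutions themselves, which concern the dissipation near the wall, the wall vorticity \cite{Ke} or the wall pressure \cite{TW1,TW2}. With no such hypothesis, Vasseur and Yang \cite{VY} bound the squared $L^2$ error by a quantity of order $T$, which does not vanish with $\nu$. Masmoudi \cite{Mas} obtains convergence when the vertical viscosity is much smaller than the horizontal one. For \eqref{PE}, that argument needs $\nu/\mu\to0$ and gives no convergence when $\mu=\nu$.

The primitive equations are globally well-posed at fixed viscosity under various boundary conditions \cite{BKL,CT}. Their inviscid limit has been studied for analytic solutions \cite{KLS}, and under regularity assumptions which are uniform in the viscosity \cite{NTWZ}.

In this paper we prove Prandtl's three predictions for \eqref{PE}, for all times, with an assumption only on the $L^2$ norm of the data.

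\smallskip
\noindent{\bf The inviscid flow.} The irrotational solutions of the inviscid system are the plug flows $u=U(t,x)$, $p=P(t,x)$, where
\begin{equation}\label{plug}
\pa_th+\pa_x(hU)=0,\qquad \pa_tU+U\pa_xU+\pa_xP=0 .
\end{equation}
We fix a smooth periodic solution of \eqref{plug}. For walls at rest it is $U=Q/h(x)$ with $Q$ constant. If the upper wall is allowed to move, every smooth periodic outer flow of Prandtl's theory occurs in this way, see Section \ref{s2}.

We call a solution \emph{regular} if it is smooth up to the walls for $t>0$, and $u$ is continuous on $[0,T]$ with values in $H^{7/4}$. Let $\omega=\pa_yu$, and let $\omega_\pm(t,x)$ be its traces on the walls. The error, the dissipation, the skin friction and the variation of the pressure are
\begin{equation}\label{EDF}
\begin{aligned}
E&=\sup_{0\le t\le T}\|u-U\|^2_{L^2(\Omega_t)},&
D&=\int_0^T\!\!\int_{\Omega_t}\big(\mu|\pa_xu|^2+\nu|\pa_yu|^2\big)\,dx\,dy\,dt,\\
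F&=\nu\int_0^T\!\!\int_\T(|\omega_+|+|\omega_-|)\,dx\,dt,&
\Pi&=\int_0^T\!\!\int_\T|\pa_xp|\,dx\,dt .
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $T>0$, $0<\mu\le\nu\le1$ and $\kappa=\nu/\sqrt\mu$. Let $u_0\in H^2\cap H^1_0(\Omega_0)$ satisfy the compatibility condition $\pa_x\int u_0\,dy=-\pa_th|_{t=0}$, and put $E_0=\|u_0-U(0)\|^2_{L^2}$. Then \eqref{PE} has a unique regular solution on $[0,T]$, and
\begin{equation}\label{mainest}
E+D\le C(E_0+\kappa),\qquad F\le C\kappa^{1/3}(E_0+\kappa)^{2/3},
\end{equation}
where $C$ depends only on $T$, the walls and $U$.

Suppose moreover that $\mu=\nu$, $E_0\le M\sqrt\nu$ and $U\not\equiv0$. Then there are $c,C,\nu_0>0$, depending also on $M$, such that for $\nu\le\nu_0$
\begin{equation}\label{sharp}
c\sqrt\nu\le E\le C\sqrt\nu,\qquad c\sqrt\nu\le D\le C\sqrt\nu,\qquad F\le C\sqrt\nu,\qquad \Pi\le C .
\end{equation}
\end{theorem}

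\begin{remark}\leavevmode
\begin{itemize}
\item[1.] The inviscid limit holds as soon as $E_0\to0$ and $\nu^2\ll\mu\le\nu$. No derivative of $u_0$ enters the constants. So the bound on $E+D$ passes to every weak solution which is a limit of regular ones with data converging in $L^2$, for instance to the impulsive start $u_0=U(0)$.

\item[2.] The theorem applies beyond the blow-up time of \eqref{Prandtl}. Take $b_-=0$, $h(0)=1$ and $U=\sin x$. Kukavica, Vicol and Wang \cite{KVW} give analytic data $u^P_0(x,Y)$, converging rapidly to $U$ as $Y\to\infty$, whose Prandtl solution blows up in finite time. Place the layer $u_0^P(x,y/\sqrt\nu)$ at the lower wall and its mirror image at the upper wall, and adjust the flux by a term of size $\sqrt\nu$. Then $E_0\le M\sqrt\nu$, so \eqref{sharp} holds for every $T$.

\item[3.] The bound on $F$ does not need $E_0$ to be small. For $\mu=\nu$, every family of data with bounded energy has $F=O(\nu^{1/6})$, whatever the flow does in the interior.
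\end{itemize}
\end{remark}

The last property persists in the presence of a density $\rho$. For walls at rest, consider
\begin{equation}\label{strat}
\begin{cases}
\pa_tu+u\pa_xu+v\pa_yu+\pa_x\mathfrak p=\nu\Delta u,\qquad \pa_y\mathfrak p=-\rho,\\
\pa_t\rho+u\pa_x\rho+v\pa_y\rho=\nu\Delta\rho,\qquad \pa_xu+\pa_yv=0,\\
u=v=\pa_n\rho=0\quad\text{on }y=b_\pm .
\end{cases}
\end{equation}

\begin{theorem}\label{thstrat}
Let $0<\nu\le1$. Every regular solution of \eqref{strat} with $\rho\in C([0,T];L^2)$ and $\|u(0)\|_{L^2}+\|\rho(0)\|_{L^2}\le M$ satisfies $F\le C\nu^{1/6}$, where $C$ depends only on $T$, $M$ and the walls.
\end{theorem}

Half of our argument does not use the hydrostatic structure, and gives the following criterion.

\begin{theorem}\label{thNS}
Let $\mathcal O\subset\mathbb R^2$ be a smooth bounded domain, and let $\mathbf u^E$ be a smooth solution of the Euler equations on $[0,T]\times\overline{\mathcal O}$, tangent to the boundary. Let $(\mathbf u,p)$ be a Leray solution of the Navier--Stokes equations with viscosity $0<\nu\le1$ and $\mathbf u|_{\pa\mathcal O}=0$. With $s$ the arc length, put $\Pi=\int_0^T\!\int_{\pa\mathcal O}|\pa_sp|\,ds\,dt$. Then
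\[
\sup_{[0,T]}\|\mathbf u-\mathbf u^E\|_{L^2}^2+\nu\int_0^T\|\nabla\mathbf u\|^2_{L^2}\,dt
\le C\Big(\|(\mathbf u-\mathbf u^E)(0)\|^2_{L^2}+\sqrt{\nu(1+\Pi)}\Big),
\]
where $C$ depends only on $T$, $\mathcal O$ and $\mathbf u^E$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[1.] The closest earlier results are those of Temam and Wang \cite{TW1,TW2}. They deduce convergence from bounds on $L^2$-based norms of the wall pressure, by means of the enstrophy balance, and our proof starts from their idea. In Theorem \ref{thNS} the $L^1$ norm of $\pa_sp$ suffices, any growth $\Pi=o(1/\nu)$ is allowed, and a bounded $\Pi$ gives Prandtl's rate.

\item[2.] We do not know how to bound $\Pi$ for the ordinary Navier--Stokes equations, so their inviscid limit problem is not settled here. Nor do we treat the three-dimensional primitive equations, or convergence to inviscid flows with $\pa_yu\not\equiv0$. The inviscid hydrostatic system is ill-posed near some flows of the latter kind \cite{Re}.
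\end{itemize}
\end{remark}

Section \ref{s2} describes the strategy and collects the identities on the walls. The pressure is estimated in Section \ref{s3} and the skin friction in Section \ref{s4}. Theorems \ref{main} and \ref{thstrat} are proved in Section \ref{s5}, and Theorem \ref{thNS} in Section \ref{s6}. The appendices contain an elementary inequality and the construction of regular solutions.

\smallskip
\noindent{\bf Notations:} We write $\|\cdot\|$ for the $L^2$ norm on the fluid domain and $L=\mu\pa_x^2+\nu\pa_y^2$. For a function $g$, we put $g_\pm(t,x)=g(t,x,b_\pm(t,x))$ and $[g]=g_+-g_-$. Integrals in $y$ run from $b_-$ to $b_+$. Except in Appendix \ref{sB}, the constants $C$ do not depend on $\mu$, $\nu$ or the solution, and they remain valid when $T$ is decreased.

\section{Preliminary}\label{s2}

\noindent{\bf Difficulties and our approach.} The energy estimate for $u-U$ gives
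\[
E+D\lesssim E_0+\nu+F,
\]
so everything depends on the wall vorticity. It satisfies a Neumann condition whose datum is essentially $\pa_xp/\nu$, and the pressure is part of the unknown.

We first observe that the hydrostatic pressure is determined by an average over the whole depth. A thin layer therefore changes it only a little, and this gives $\Pi\lesssim1+(ED/\mu)^{1/2}+F$. This is an estimate in $L^1$. It allows the layer to erupt into the interior and to create large pressure gradients on short intervals.

The enstrophy balance cannot use a Neumann datum which is only in $L^1$. We truncate the vorticity at an arbitrary height $\Lambda$, as in the theory of equations with measure data \cite{BG}. This bounds the measure of the part of the wall where $|\omega|>\Lambda$, and integration in $\Lambda$ gives
\[
F\lesssim(\nu D\,\Pi)^{1/3}+\nu^{1/4}D^{1/2}.
\]
The first term comes from a weak $L^{3/2}$ bound. The same exponent appears in \cite{VY}, where local averages of the wall vorticity are estimated by the dissipation alone. For $\mu=\nu$ the three inequalities close exactly at the level $\sqrt\nu$.

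The term $v\pa_yu$, which is responsible for the loss of a derivative in \eqref{Prandtl}, never has to be estimated. Our test functions depend on $\omega$ only, so the transport terms integrate to zero. A cut-off in $y$ would destroy this, which is why we treat the two walls together.

\smallskip
\noindent{\bf Analysis of the plug flow.} Since $\int_\T\pa_th\,dx=0$, there is a smooth periodic $q_0(t,x)$ with $\pa_xq_0=-\pa_th$. The solutions of \eqref{plug} are $U=(q_0+c(t))/h$, where $c(t)$ is such that $\int_\T U\,dx$ is constant. They exist on all of $[0,T]$. Conversely, let $(U,P)$ be any smooth periodic solution of the second equation in \eqref{plug}. The first equation with $h(0)=1$ then has a smooth positive solution, and we may take $b_-=0$, $b_+=h$.

\smallskip
\noindent{\bf Reduction of the boundary data.} In order to cover \eqref{strat}, we allow a force until the end of Section \ref{s4}. Thus $u$ is a regular solution of \eqref{PE} with the first equation replaced by
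\begin{equation}\label{PEf}
\pa_tu+u\pa_xu+v\pa_yu+\pa_xp=Lu+f ,
\end{equation}
where $f$ is smooth for $t>0$. We put
\[
G=\int_0^T\!\!\int_{\Omega_t}(|f|+|\pa_yf|)\,dx\,dy\,dt,\qquad\text{so that}\qquad
\int_0^T\!\!\int_\T|f_\pm|\,dx\,dt\le CG .
\]
For a regular solution, $E$, $D$ and $F$ are finite. The field $(u,v)$ is divergence free and moves with the walls. Hence, for smooth $g$,
\begin{equation}\label{transport}
\frac d{dt}\int_{\Omega_t}g=\int_{\Omega_t}(\pa_tg+u\pa_xg+v\pa_yg).
\end{equation}
Green's formula takes the form
\begin{equation}\label{green}
\int_{\Omega_t}\varphi Lg=-\int_{\Omega_t}(\mu\pa_x\varphi\,\pa_xg+\nu\pa_y\varphi\,\pa_yg)
+\int_\T\big[\varphi\,(\nu\pa_yg-\mu\,\pa_xb\,\pa_xg)\big]dx ,
\end{equation}
where $b$ stands for $b_\pm$ on the corresponding wall. Set
\[
a_\pm=\nu+\mu(\pa_xb_\pm)^2 .
\]
Since $\mu\le\nu$, we have $a_\pm\le C\nu$.

\begin{lemma}\label{wall}
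On the wall $y=b_\pm$, for $t>0$,
\begin{align}
\nu\pa_yu-\mu\,\pa_xb_\pm\,\pa_xu&=a_\pm\omega_\pm,\label{w1}\\
\nu\pa_y\omega-\mu\,\pa_xb_\pm\,\pa_x\omega&=\pa_xp-f_\pm+\mu\,\pa_x(\omega_\pm\pa_xb_\pm).\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $u(t,x,b_\pm(t,x))=0$ in $x$ gives
\begin{equation}\label{ux}
(\pa_xu)_\pm=-\omega_\pm\pa_xb_\pm ,
\end{equation}
and \eqref{w1} follows. Differentiating it in $t$ gives $\pa_tu+v\pa_yu=0$ on the wall. So \eqref{PEf} reduces there to
\[
\nu\pa_y\omega+\mu\pa_x^2u=\pa_xp-f .
\]
The derivative of \eqref{ux} in $x$ is
\[
(\pa_x^2u)_\pm+\pa_xb_\pm\,(\pa_x\omega)_\pm=-\pa_x(\omega_\pm\pa_xb_\pm).
\]
Eliminating $\pa_x^2u$ from the last two identities gives \eqref{w2}.
\end{proof}

\section{Estimate of the pressure}\label{s3}

Let $w=u-U$ and $q=\int u\,dy$. As $u$ vanishes on the walls,
\[
\pa_xq=\int\pa_xu\,dy=-[v]=-\pa_th=\pa_x(hU).
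\]
Therefore
\begin{equation}\label{m}
\int w\,dy=q-hU=m(t)\quad\text{does not depend on }x .
\end{equation}

\begin{proposition}\label{pressure}
We have
\[
\Pi\le C\Big(1+\Big(\frac{ED}{\mu}\Big)^{1/2}+F+G\Big).
\]
\end{proposition}

\begin{proof}
We integrate \eqref{PEf} in $y$. From $u_\pm=0$ and $\pa_yv=-\pa_xu$ we get
\[
\int\pa_tu\,dy=\pa_tq,\qquad \int(u\pa_xu+v\pa_yu)\,dy=2\int u\pa_xu\,dy .
\]
By \eqref{ux}, $\int\pa_x^2u\,dy=\pa_x^2q+[(\pa_xb)^2\omega]$. Since $p$ does not depend on $y$, it follows that
\begin{equation}\label{qeq}
\pa_tq+2\int u\pa_xu\,dy+h\,\pa_xp=\mu\pa_x^2q+[a\omega]+\int f\,dy .
\end{equation}
We insert $q=hU+m(t)$ and
\[
\int u\pa_xu\,dy=U\pa_x(hU)+\int w\,\pa_xu\,dy .
\]
This gives $h\,\pa_xp=R-m'(t)$, where
\[
R=-\pa_t(hU)-2U\pa_x(hU)+\mu\pa_x^2(hU)-2\int w\,\pa_xu\,dy+[a\omega]+\int f\,dy .
\]
The periodicity of $p$ implies $m'\int_\T h^{-1}dx=\int_\T h^{-1}R\,dx$. Hence
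\[
\|\pa_xp\|_{L^1(\T)}\le C\|R\|_{L^1(\T)}
\le C\Big(1+\|w\|\,\|\pa_xu\|+\nu\sum_\pm\|\omega_\pm\|_{L^1(\T)}+\|f\|_{L^1(\Omega_t)}\Big).
\]
It remains to integrate in time and to use $\int_0^T\|w\|\,\|\pa_xu\|\,dt\le(TED/\mu)^{1/2}$.
\end{proof}

\section{Estimate of the skin friction}\label{s4}

The derivative of \eqref{PEf} in $y$ is
\begin{equation}\label{vort}
\pa_t\omega+u\pa_x\omega+v\pa_y\omega=L\omega+\pa_yf .
\end{equation}

\begin{lemma}\label{entropy}
Let $\beta\in C^1(\mathbb R)$ have a Lipschitz derivative. Then for $t>0$,
\begin{multline*}
\frac d{dt}\int_{\Omega_t}\beta(\omega)
+\int_{\Omega_t}\beta''(\omega)\big(\mu|\pa_x\omega|^2+\nu|\pa_y\omega|^2\big)
=\int_{\Omega_t}\beta'(\omega)\pa_yf\\
+\int_\T\Big[\beta'(\omega)(\pa_xp-f)+\mu\,\pa_x^2b\,\big(\omega\beta'(\omega)-\beta(\omega)\big)\Big]dx .
\end{multline*}
\end{lemma}

\begin{proof}
We multiply \eqref{vort} by the Lipschitz function $\beta'(\omega)$ and use \eqref{transport}, \eqref{green} and \eqref{w2}. The tangential derivative of $\omega_\pm$ in \eqref{w2} disappears after an integration by parts along the wall:
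\begin{align*}
\int_\T\beta'(\omega_\pm)\,\pa_x(\omega_\pm\pa_xb_\pm)\,dx
&=\int_\T\big(\omega_\pm\beta'(\omega_\pm)\,\pa_x^2b_\pm+\pa_xb_\pm\,\pa_x\beta(\omega_\pm)\big)dx\\
&=\int_\T\pa_x^2b_\pm\,\big(\omega_\pm\beta'(\omega_\pm)-\beta(\omega_\pm)\big)dx .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{friction}
We have
\[
F\le C\Big(\big(\nu D\,(\Pi+F+G)\big)^{1/3}+\nu^{1/4}D^{1/2}\Big).
\]
\end{proposition}

\begin{proof}
Put $A=D/\nu$ and $B=(\Pi+F+G)/\nu$, so that $\int_0^T\|\omega\|^2dt\le A$. Fix $\Lambda>0$ and $0<\tau<T$. We apply Lemma \ref{entropy} with
\begin{equation}\label{beta}
\beta(r)=\begin{cases}r^2/2,&|r|\le\Lambda,\\ \Lambda|r|-\Lambda^2/2,&|r|>\Lambda.\end{cases}
\end{equation}
This function satisfies
\[
0\le\beta(r)\le r^2/2,\qquad|\beta'(r)|\le\Lambda,\qquad
0\le r\beta'(r)-\beta(r)\le\Lambda|r|,\qquad\beta''=\mathbf 1_{\{|r|<\Lambda\}} .
\]
Since $\mu\le\nu$, the right-hand side in Lemma \ref{entropy} is bounded in $L^1(0,T)$ by $C\Lambda(\Pi+F+G)=C\nu\Lambda B$.

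We have no information on the initial vorticity, so we cut off in time. Let $\theta(t)$ vanish on $[0,\tau/2]$, equal $1$ on $[\tau,T]$, and be affine in between. We multiply the identity by $\theta$ and integrate. As $0\le\theta'\le2/\tau$ and $0\le\beta(\omega)\le\omega^2/2$, we obtain
\begin{equation}\label{trunc}
\nu\int_\tau^T\!\!\int_{\{|\omega|<\Lambda\}}|\pa_y\omega|^2\,dx\,dy\,dt\le C\nu\Lambda B+\frac A\tau .
\end{equation}

We now pass to the wall. We have $\int\omega\,dy=[u]=0$, so $\omega$ has a zero on each vertical segment. If $|\omega_\pm(t,x)|>\Lambda$, the function $\min(\omega^2,\Lambda^2)$ takes both values $0$ and $\Lambda^2$ on that segment. Therefore
\[
\Lambda^2\le2\int\mathbf 1_{\{|\omega|<\Lambda\}}\,|\omega|\,|\pa_y\omega|\,dy .
\]
We integrate over all such $(t,x)$ with $t>\tau$. The Cauchy--Schwarz inequality and \eqref{trunc} give
\[
\Lambda^2\,\big|\{(t,x);\ t>\tau,\ |\omega_\pm|>\Lambda\}\big|
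\le CA^{1/2}\Big(\Lambda B+\frac A{\nu\tau}\Big)^{1/2}.
\]
This holds for all $\Lambda$ and $\tau$. By Lemma \ref{distribution},
\[
\|\omega_\pm\|_{L^1((0,T)\times\T)}\le C\big((AB)^{1/3}+\nu^{-1/4}A^{1/2}\big).
\]
Multiplication by $\nu$ gives the result.
\end{proof}

We combine Propositions \ref{pressure} and \ref{friction}. The term containing $F$ on the right is absorbed, because
\[
C(\nu DF)^{1/3}\le\tfrac12F+C'(\nu D)^{1/2}\le\tfrac12F+C'\nu^{1/4}D^{1/2}.
\]
We arrive at
\begin{equation}\label{key}
F\le C\nu^{1/4}D^{1/2}+C(\nu D)^{1/3}\Big(1+G+\Big(\frac{ED}\mu\Big)^{1/2}\Big)^{1/3}.
\end{equation}

\section{Uniform estimate}\label{s5}

\begin{lemma}\label{energy}
If $f=0$, then $E+D\le C(E_0+\nu+F)$.
\end{lemma}

\begin{proof}
By \eqref{PE} and \eqref{plug}, the difference $w=u-U$ satisfies
\[
\pa_tw+u\pa_xw+v\pa_yw+w\,\pa_xU+\pa_x(p-P)=Lu,\qquad w_\pm=-U .
\]
We multiply by $w$ and integrate. By \eqref{m}, the pressure contributes $m(t)\int_\T\pa_x(p-P)\,dx=0$. Using \eqref{transport}, \eqref{green} and \eqref{w1}, we get
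\[
\frac12\frac d{dt}\|w\|^2+\mu\|\pa_xu\|^2+\nu\|\omega\|^2
=-\int_{\Omega_t}w^2\pa_xU+\mu\int_{\Omega_t}\pa_xU\,\pa_xu-\int_\T U\,[a\omega]\,dx .
\]
The right-hand side is at most
\[
C\|w\|^2+\frac\mu2\|\pa_xu\|^2+C\mu+C\nu\sum_\pm\|\omega_\pm\|_{L^1(\T)},
\]
and Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We prove the estimates for any regular solution. Existence and uniqueness are then obtained in Appendix \ref{sB}.

Let $X=E+D$. Since $\mu\le\nu$, we have $\nu\le\sqrt\nu\le\kappa$. Inequality \eqref{key} with $G=0$ gives
\begin{equation}\label{FX}
F\le C\big(\nu^{1/4}X^{1/2}+\nu^{1/3}X^{1/3}+\kappa^{1/3}X^{2/3}\big)\le C\kappa^{1/3}(X+\kappa)^{2/3}.
\end{equation}
By Lemma \ref{energy} and Young's inequality,
\[
X\le C(E_0+\nu)+C\kappa^{1/3}(X+\kappa)^{2/3}\le\tfrac12X+C(E_0+\kappa).
\]
Thus $X\le C(E_0+\kappa)$, and \eqref{FX} gives the second part of \eqref{mainest}.

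Now let $\mu=\nu$ and $E_0\le M\sqrt\nu$. Then $\kappa=\sqrt\nu$, so $E+D+F\le C\sqrt\nu$, and Proposition \ref{pressure} gives $\Pi\le C$. For the lower bounds, we use $w_-=-U$ and $\pa_yw=\omega$. On each vertical segment,
\[
U^2\le\frac1h\int w^2dy+2\int|w|\,|\omega|\,dy .
\]
Integration in $(t,x)$ yields
\[
0<\int_0^T\!\!\int_\T U^2\,dx\,dt\le CE+2\Big(\frac{TED}{\nu}\Big)^{1/2}.
\]
Since $E\le C\sqrt\nu$, this implies $ED\ge c\nu$ for small $\nu$. Each of the two factors is at most $C\sqrt\nu$, so each is at least $c\sqrt\nu$.
\end{proof}

\begin{remark}
We note two consequences in the situation of \eqref{sharp}.
\begin{itemize}
\item[1.] Apply Lemma \ref{entropy} to $\beta/\Lambda$, with $\beta$ as in \eqref{beta}, and let $\Lambda\to0$. This gives $\|\omega(t)\|_{L^1}\le\|\omega(0)\|_{L^1}+C$. So the total vorticity created at the walls is bounded independently of $\nu$.
\item[2.] For walls at rest, $\|u_0\|^2-\|u(t)\|^2$ lies between $0$ and $2D$. Also $\|u\|^2=\|U\|^2+2m\int_\T U\,dx+\|w\|^2$, with $\int_\T U\,dx\ne0$. Hence the flux $q=Q+m(t)$ changes only by $O(\sqrt\nu)$. Thus the cumulative effect of the drag, form drag included, has Prandtl's order over any topography.
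\end{itemize}
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thstrat}}]
Write $\mathfrak p=p(t,x)-\int_{b_-}^y\rho\,dy'$. Then $u$ solves \eqref{PEf} with $\mu=\nu$ and
\[
f=\pa_x\int_{b_-}^y\rho\,dy'=\int_{b_-}^y\pa_x\rho\,dy'-\rho_-\,\pa_xb_-,\qquad\pa_yf=\pa_x\rho .
\]
We take $U=0$ as the plug flow. The density equation gives
\[
\|\rho(t)\|^2+2\nu\int_0^t\|\nabla\rho\|^2dt'\le M^2 .
\]
With the trace inequality, this implies $G\le C\int_0^T(\|\rho\|+\|\nabla\rho\|)\,dt\le C\nu^{-1/2}$.

The field $(u,v)$ is orthogonal to gradients, so $\int uf=-\int v\rho$. Moreover $\frac d{dt}\int y\rho=\int v\rho-\nu\int\pa_y\rho$. Hence
\[
\frac d{dt}\Big(\frac12\|u\|^2+\int_{\Omega}y\rho\Big)+\nu\|\nabla u\|^2=-\nu\int_\Omega\pa_y\rho ,
\]
and $E+D\le C$. Now \eqref{key} gives $F\le C\nu^{1/4}+C(\nu\cdot\nu^{-1/2})^{1/3}\le C\nu^{1/6}$.
\end{proof}

\section{The Navier--Stokes equations}\label{s6}

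\begin{proof}[{\bf Proof of Theorem \ref{thNS}}]
We may assume $\Pi<\infty$. In two dimensions, the Leray solution is continuous in $L^2$ and smooth up to the boundary for $t>0$. In this section we put
\[
\omega=\operatorname{curl}\mathbf u,\qquad D=\nu\int_0^T\|\omega\|^2dt=\nu\int_0^T\|\nabla\mathbf u\|^2dt,\qquad
F=\nu\int_0^T\!\!\int_{\pa\mathcal O}|\omega|\,ds\,dt .
\]
On the boundary we have $\nabla p=\nu\Delta\mathbf u=\nu\nabla^\perp\omega$, so $\nu|\pa_n\omega|=|\pa_sp|$. With $\beta$ as in \eqref{beta}, the vorticity equation gives
\[
\frac d{dt}\int_{\mathcal O}\beta(\omega)+\nu\int_{\{|\omega|<\Lambda\}}|\nabla\omega|^2\le\Lambda\int_{\pa\mathcal O}|\pa_sp|\,ds .
\]
Let $A=D/\nu$ and $B=\Pi/\nu$. The cut-off $\theta$ used for \eqref{trunc} yields, for $0<\tau<T$,
\[
\int_\tau^T\!\!\int_{\{|\omega|<\Lambda\}}|\nabla\omega|^2\le\Lambda B+\frac A{\nu\tau}.
\]
We apply the trace inequality $\|g\|_{L^1(\pa\mathcal O)}\le C\|g\|_{W^{1,1}(\mathcal O)}$ to $g=\min(\omega^2,\Lambda^2)$ and integrate in time:
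\[
\Lambda^2\big|\{(t,s)\in(\tau,T)\times\pa\mathcal O;\ |\omega|>\Lambda\}\big|
\le CA^{1/2}\Big(\Lambda B+\frac A{\nu\tau}\Big)^{1/2}+CA .
\]
The last term is bounded by a multiple of the previous one, because $\nu\tau\le T$. So Lemma \ref{distribution} applies, and
\begin{equation}\label{FNS}
F\le C\big((\nu D\,\Pi)^{1/3}+\nu^{1/4}D^{1/2}\big).
\end{equation}

Let $\mathbf w=\mathbf u-\mathbf u^E$ and $\omega^E=\operatorname{curl}\mathbf u^E$. We integrate $\nu\int\mathbf w\cdot\nabla^\perp\omega$ by parts and use $\mathbf w=-\mathbf u^E$ on the boundary. This gives
\[
\frac12\frac d{dt}\|\mathbf w\|^2+\nu\int_{\mathcal O}\omega(\omega-\omega^E)
\le\|\nabla\mathbf u^E\|_{L^\infty}\|\mathbf w\|^2+\nu\int_{\pa\mathcal O}|\mathbf u^E|\,|\omega|\,ds .
\]
By Gronwall's inequality, \eqref{FNS} and Young's inequality,
\[
\sup_{[0,T]}\|\mathbf w\|^2+D\le C\big(\|\mathbf w(0)\|^2+\nu+F\big)
\le\tfrac12D+C\big(\|\mathbf w(0)\|^2+\sqrt\nu+\sqrt{\nu\Pi}\big).
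\]
Since $D$ is finite, the theorem follows.
\end{proof}

\appendix

\section{An inequality for distribution functions}

\begin{lemma}\label{distribution}
Let $\Gamma$ have finite measure, let $\sigma$ be measurable on $(0,T)\times\Gamma$, and let $A,B,K\ge0$ and $\nu>0$. Suppose that for all $\Lambda>0$ and $0<\tau<T$,
\[
\Lambda^2\,\big|\{t>\tau,\ |\sigma|>\Lambda\}\big|\le KA^{1/2}\Big(\Lambda B+\frac A{\nu\tau}\Big)^{1/2}.
\]
Then
\[
\|\sigma\|_{L^1}\le\big((T+3)|\Gamma|+5K\big)\big((AB)^{1/3}+\nu^{-1/4}A^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume $A>0$. Put $\Lambda_*=(AB)^{1/3}+\nu^{-1/4}A^{1/2}$. The hypothesis gives
\[
\big|\{|\sigma|>\Lambda\}\big|\le|\Gamma|\,\tau+K\Big(\frac{\Lambda_*}\Lambda\Big)^{3/2}+K\Big(\frac{\Lambda_*}\Lambda\Big)^2\tau^{-1/2}
\]
for $0<\tau<T$, and this is trivially true for $\tau\ge T$. With $\tau=(\Lambda_*/\Lambda)^{4/3}$ we get
\[
\big|\{|\sigma|>\Lambda\}\big|\le(|\Gamma|+K)\Big(\frac{\Lambda_*}\Lambda\Big)^{4/3}+K\Big(\frac{\Lambda_*}\Lambda\Big)^{3/2}.
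\]
We integrate this over $\Lambda>\Lambda_*$, and use the bound $T|\Gamma|$ for $\Lambda\le\Lambda_*$.
\end{proof}

\section{The existence of regular solutions}\label{sB}

Here $\mu$ and $\nu$ are fixed, and the constants may depend on them and on $u_0$. Global regularity through an estimate of $\pa_yu$ is classical for the two-dimensional primitive equations, see \cite{BKL}. We give a proof adapted to our geometry.

\smallskip
\noindent{\bf Local existence.} For a function $u$ vanishing on the walls, define
\begin{equation}\label{defp}
\begin{aligned}
v&=\pa_tb_--\int_{b_-}^y\pa_xu\,dy',\\
h\,\pa_xp&=-2\int u\pa_xu\,dy+[a\omega]-(\pa_t-\mu\pa_x^2)q_0-c(t),
\end{aligned}
\end{equation}
where $q_0$ is as in Section \ref{s2} and $c(t)$ is chosen so that $\int_\T\pa_xp\,dx=0$. By \eqref{qeq}, every regular solution of \eqref{PE} satisfies \eqref{defp}. It therefore solves the semilinear Dirichlet problem
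\begin{equation}\label{semi}
\pa_tu-Lu=N(t,u):=-u\pa_xu-v\pa_yu-\pa_xp,\qquad u_\pm=0 .
\end{equation}

Conversely, let $u$ solve \eqref{semi}. The derivation of \eqref{qeq} used only $u_\pm=0$ and $\pa_yv=-\pa_xu$. So $r=q-q_0$ satisfies $\pa_tr-\mu\pa_x^2r=c(t)$. By the compatibility condition, $r(0)$ is constant in $x$. Hence $\pa_xr=0$ at all times, which means $v_+=\pa_tb_+$. Thus \eqref{semi} is equivalent to \eqref{PE}.

In the variable $z=(y-b_-)/h$, the operator $\pa_t-L$ is uniformly parabolic on $\T\times(0,1)$ with smooth coefficients. Let $\mathcal Y=H^{7/4}\cap H^1_0$. The Dirichlet evolution operator from time $t'$ to time $t$ maps $L^2$ to $\mathcal Y$ with norm at most $C(t-t')^{-7/8}$. By the Sobolev and trace inequalities,
\[
\sup_x\|\pa_xu\|_{L^2_y}+\|\omega_\pm\|_{L^4(\T)}+\|\nabla u\|_{L^4}\le C\|u\|_{\mathcal Y},\qquad
\|u\|_{L^2_xL^\infty_y}\le C\|\omega\| .
\]
It follows that $N$, a polynomial of degree two in $u$, is Lipschitz from bounded sets of $\mathcal Y$ to $L^4$, and that
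\begin{equation}\label{Nbound}
\|N(t,u)\|\le C(1+\|\omega\|)(1+\|u\|_{\mathcal Y}).
\end{equation}
The contraction principle gives a unique maximal solution in $C([0,T_*);\mathcal Y)$. It can be continued as long as $\|u\|_{\mathcal Y}$ stays bounded.

Since $N$ is locally bounded in $L^4$, parabolic $L^4$ theory shows that $\nabla u$ is H\"older continuous up to the walls for $t>0$. The function $N$ is built from $u$ and $\nabla u$ by products, traces and integrations. So repeated use of the Schauder estimates shows that $u$ is smooth for $t>0$.

\smallskip
\noindent{\bf Continuation.} The estimates of Section \ref{s5} hold on $[0,T']$ for each $T'<T_*$, with the same constants. So $\|u\|$ is bounded and $\|u\|^2_{H^1}$ is integrable on $(0,T_*)$. Since $\omega$ has a zero on each vertical segment,
\[
\|\omega_\pm\|^2_{L^2(\T)}\le2\|\omega\|\,\|\pa_y\omega\| .
\]
From \eqref{defp} and $\sup_x\|u\|^2_{L^2_y}\le C\|u\|\,\|u\|_{H^1}$, we have
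\[
\|\pa_xp\|_{L^2(\T)}\le C\Big(1+\|u\|_{H^1}^{3/2}+\sum_\pm\|\omega_\pm\|_{L^2(\T)}\Big).
\]
Lemma \ref{entropy} with $\beta(r)=r^2/2$ and Young's inequality now give
\begin{align*}
\frac12\frac d{dt}\|\omega\|^2+\nu\|\pa_y\omega\|^2
&\le C\|\omega\|^{1/2}\|\pa_y\omega\|^{1/2}\big(1+\|u\|^{3/2}_{H^1}\big)+C\|\omega\|\,\|\pa_y\omega\|\\
&\le\nu\|\pa_y\omega\|^2+C\big(1+\|u\|^2_{H^1}\big)\big(1+\|\omega\|^2\big).
\end{align*}
Hence $\|\omega\|$ is bounded on $[0,T_*)$. By \eqref{Nbound} and Duhamel's formula,
\[
\|u(t)\|_{\mathcal Y}\le C+C\int_0^t(t-t')^{-7/8}\big(1+\|u(t')\|_{\mathcal Y}\big)\,dt' .
\]
The singular Gronwall inequality bounds $\|u\|_{\mathcal Y}$ on $[0,T_*)$. So the solution exists on all of $[0,T]$, and the proof of Theorem \ref{main} is complete.

\end{document}
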